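\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint,booktabs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\W}{\mathcal W}
\newcommand{\OO}{\mathcal O}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uu}{\underline u}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
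\numberwithin{equation}{section}
\title[Gradient reactions on coverings]{Liouville Theorems for Gradient Reactions on Riemannian Coverings: Nilpotent, Polycyclic, and Solvable Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give necessary and sufficient conditions for the Liouville property of
$-\Delta_m u\ge\lambda u^p|\nabla u|^q$, for all $m>1$, $p\in\R$ and $q\ge0$,
on every normal covering of a closed manifold with linear deck group. Along
the homogeneous line $p+q=m-1$, the Liouville property for all $\lambda>0$
detects three classes of groups. It is equivalent to virtual nilpotency when
$q=m-1$, to virtual polycyclicity when $0<q<m-1$, and to virtual solvability
when $q=0$. In particular, it holds on Sol and fails on the Baumslag--Solitar
coverings in the middle range, although all these manifolds grow
exponentially. The Liouville theorem for polycyclic coverings combines a
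dead-core estimate with a min-plus induction on the Hirsch length. The
converse statements come from affine actions over local fields. For an
arbitrary deck group, we also show that the integral volume tests of Qin, Sun
and Xiao are necessary when $q\ge0$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The problem on an individual manifold}
Let $m>1$ and $\lambda>0$. This paper concerns positive solutions of
\begin{equation}\label{eq:main}
-\Delta_m u\ge\lambda u^p|\nabla u|^q,\qquad
\Delta_m u=\operatorname{div}(|\nabla u|^{m-2}\nabla u),
\end{equation}
on a complete noncompact Riemannian manifold $M$. Write $V(R)$ for the volume
of the ball $B(o,R)$ about a fixed point. Slow growth of $V$ forces every
solution to be constant, and model manifolds show that the known growth scales
are sharp. Such results do not decide whether a \emph{given} manifold of
faster growth carries a nonconstant solution.

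We study this question when $M$ is a normal covering of a closed manifold,
with deck group $\Gamma$. The metric on the base is arbitrary. When $\Gamma$
is a group of matrices over a field, we obtain a complete answer for $q\ge0$.

\subsection{Volume tests, coverings, and earlier results}
Grigor'yan--Sun \cite{GS} found the sharp polynomial--logarithmic volume
bound for $-\Delta u\ge u^p$. Grigor'yan--Sun--Verbitsky \cite{GSV} gave
Green function criteria for that inequality, and Gu--Hao--Huang--Sun
\cite{GHHS} proved an integral volume test on graphs. For \eqref{eq:main},
Sun--Xiao--Xu \cite{SXX} divided the $(p,q)$-plane into six regions and gave a
volume condition in each. Our starting point is the work of Qin--Sun--Xiao
\cite{QSX}, who refined these conditions to integral tests and to an optimal
entropy threshold on the line $p+q=m-1$. They stress that their conditions are
not shown to be necessary on a fixed manifold.

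On coverings, two exact results are classical. By Varopoulos's theorem and its
nonlinear extension, $M$ is $m$-parabolic if and only if $\Gamma$ has
polynomial growth of degree at most $m$; see \cite{VSC,CS}. By Brooks's
theorem \cite{Brooks}, the bottom of the spectrum vanishes if and only if
$\Gamma$ is amenable. Harmonic functions on coverings have also been studied
closely. Positive ones are constant on nilpotent coverings \cite{LS}, and
bounded ones are constant on polycyclic coverings \cite{Kai}. On the other
hand, every covering of exponential growth carries a nonconstant positive
harmonic function \cite{BE,AK,Pol}.

\subsection{What is new beyond the volume tests}
The main results concern the segment $p+q=m-1$, $0<q\le m-1$, and the adjacent
ray $q=m-1$, $p<0$. On a covering of exponential growth, the entropy threshold
of \cite{QSX} treats the segment only for large $\lambda$, and the volume test
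for the ray does not apply.

For $0<q<m-1$ on the segment, we prove the Liouville property for \emph{every}
$\lambda>0$ on every polycyclic covering. No restriction is placed on the
volume entropy or on the size of the solution. We also prove that, among
linear groups, only the virtually polycyclic ones have this property. For
$q=m-1$ and $p\le0$, we construct nonconstant solutions on every solvable
covering of exponential growth. Thus a single family of inequalities separates
nilpotent, polycyclic, and solvable groups.

The remaining parameters need only classical tools. The case $q\ge m$ is a
form of the parabolicity theorem, and the point $(m-1,0)$ is a form of Brooks's
theorem. They are included to complete the classification.

\subsection{Methods and organization}
When $0<q<m-1$, solutions may be constant on open sets. Such dead cores were
studied in Euclidean domains, for $m=2$, by Aghajani--Cowan \cite{AC}. We prove
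a uniform alternative: near each point a solution is either constant or drops
by a definite factor. Since minima and multiples of solutions are solutions,
their logarithms form a min-plus linear space. We analyze this space with
eigenvector constructions familiar from max-plus algebra \cite{AGW,KSS}.

For existence we reduce to affine groups by results of Groves \cite{Groves}
and Breuillard \cite{Br}. Meyerovitch--Yadin \cite{MY} used this reduction to
construct harmonic functions by random walks. In our nonlinear problem, the
main estimate is an Agmon-type weighted energy inequality, averaged over a
local field.

Section~\ref{sec:results} contains the statements.
Sections~\ref{sec:local} and \ref{sec:growth} collect the local estimates and
treat the classical ranges. Sections~\ref{sec:dead} and \ref{sec:poly} prove
the polycyclic theorem. Section~\ref{sec:affine} constructs the solutions, and
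Section~\ref{sec:final} completes the classification.

\section{Main results}\label{sec:results}

\subsection{Coverings, weak solutions, and parameter regions}
Throughout, $M$ is a connected noncompact Riemannian manifold of dimension $n$
without boundary, and $\mu$ is its volume measure. The group $\Gamma$ acts
freely and properly discontinuously by isometries, with compact quotient.
Hence $\Gamma$ is infinite and finitely generated. A group has a property
\emph{virtually} if a subgroup of finite index has it. It is \emph{polycyclic}
if it has a finite subnormal series with cyclic factors, and \emph{linear} if
it embeds in a general linear group over some field.

Let $d(\Gamma)$ be the degree of polynomial growth if $\Gamma$ is virtually
nilpotent, and put $d(\Gamma)=\infty$ otherwise. For $R\ge1$ we have
$V(R)\asymp R^{d(\Gamma)}$ in the first case. In the second case,
$V(R)\ge c_dR^d$ for every finite $d$, by Gromov's theorem \cite{Gromov,DW}.

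\begin{definition}
Let $p\in\R$ and $q\ge0$. A \emph{solution} is a positive function
$u\in C(M)\cap W^{1,m}_{\loc}(M)$ such that $u^p|\nabla u|^q\in L^1_{\loc}(M)$
and \eqref{eq:main} holds in distributions, with $|\nabla u|^0=1$. We say that
$M$ has the \emph{Liouville property} $\LL(p,q)$ if, for every $\lambda>0$,
there is no nonconstant solution.
\end{definition}

All the solutions constructed below are $C^1$. The results are therefore the
same in the $C^1$ class. The six regions of \cite{SXX} are
\begin{align*}
G_1&=\{p\ge0,\ m-1-p<q<m\},&G_2&=\{q\ge m\},\\
G_3&=\{p<0,\ m-1<q<m\},&G_4&=\{p<0,\ q=m-1\},\\
G_5&=\{p\ge0,\ p+q=m-1\},&G_6&=\{p+q<m-1,\ q<m-1\}.
\end{align*}
We always intersect them with $\{q\ge0\}$. The critical volume exponents are
\[
D_1=\frac{mp+q}{p+q-m+1},\qquad D_2=m,\qquad D_3=\frac q{q-m+1}.
\]

\subsection{The classification for linear deck groups}
\begin{theorem}[Complete classification]\label{thm:main}
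Let $\Gamma$ be linear and $m>1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $(p,q)\in G_i$, $i=1,2,3$, the property $\LL(p,q)$ holds if and only
if $d(\Gamma)\le D_i$.
\item For $q=m-1$ and $p\le0$, it holds if and only if $\Gamma$ is virtually
nilpotent.
\item For $p+q=m-1$ and $0<q<m-1$, it holds if and only if $\Gamma$ is
virtually polycyclic.
\item For $(p,q)=(m-1,0)$, it holds if and only if $\Gamma$ is virtually
solvable.
\item For $(p,q)\in G_6$, it always holds.
\end{enumerate}
When $\LL(p,q)$ fails, a nonconstant $C^1$ solution exists for all
sufficiently small $\lambda$, and for all $\lambda>0$ if $(p,q)\notin G_5$.
\end{theorem}

In particular, the answer depends neither on the metric nor on the closed
manifold which is covered.

\subsection{Arbitrary deck groups}
Theorem~\ref{thm:main} follows from three results in which linearity is not
assumed.

\begin{theorem}[Polycyclic coverings]\label{thm:poly}
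If $\Gamma$ is virtually polycyclic, then $\LL(p,q)$ holds whenever $p+q=m-1$
and $0<q<m-1$.
\end{theorem}

\begin{theorem}[Solutions from solvable quotients]\label{thm:exist}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\Gamma$ has a virtually solvable quotient which is not virtually
nilpotent, then $\LL(p,m-1)$ fails for every $p\le0$.
\item If a subgroup of finite index in $\Gamma$ has a metabelian quotient which
is not polycyclic, then $\LL(p,q)$ fails whenever $p+q=m-1$ and $0<q\le m-1$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Growth degree and amenability]\label{thm:growth}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $(p,q)\in G_i$, $i=1,2,3$, the property $\LL(p,q)$ holds if and only
if $d(\Gamma)\le D_i$.
\item If $\Gamma$ is amenable, then $\LL(m-1,0)$ holds. If $\Gamma$ is not
amenable, then $\LL(p,q)$ fails throughout $G_4\cup G_5$.
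\end{enumerate}
\end{theorem}

On a covering, the integral test of \cite{QSX} for $G_i$ is satisfied exactly
when $d(\Gamma)\le D_i$. Part (a) therefore shows that this test is necessary.

\subsection{Comparison with the volume conditions}
We use the following consequences of \cite[Section~2 and
Proposition~8.2]{QSX}.

\begin{proposition}[Qin--Sun--Xiao]\label{prop:QSX}
The property $\LL(p,q)$ holds in each of these cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $(p,q)\in G_i$, $i=1,2,3$, and $V(R)=O(R^{D_i})$;
\item $(p,q)\in G_4\cup G_5$ and $\log V(R)=o(R)$;
\item $(p,q)\in G_6$ and $\log V(R)=o(R^{m-q})$.
\end{enumerate}
\end{proposition}

For a fixed $\lambda$ and $(p,q)\in G_5$, the condition in \cite{QSX} is
$\liminf R^{-1}\log V(R)<c_*(m,p)\lambda^{1/(p+1)}$. On a covering of
exponential growth it fails for all small $\lambda$.

\begin{example}
Let $\Gamma_{\mathrm{Sol}}=\Z^2\rtimes\Z$ be a lattice in Sol, and let
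$BS(1,2)=\langle a,t\mid tat^{-1}=a^2\rangle$. Each group in
Table~\ref{tab} is linear and is the fundamental group of a closed manifold.
After rescaling, the last three universal coverings have the same positive
volume entropy. Their Liouville properties are nevertheless pairwise
different.
\end{example}

\begin{table}[ht]
\centering
\caption{The property $\LL(m-1-q,q)$ on four coverings.}\label{tab}
\begin{tabular}{llccc}
\toprule
Deck group&Growth&$q=m-1$&$0<q<m-1$&$q=0$\\
\midrule
$\Z^3$&polynomial&holds&holds&holds\\
$\Gamma_{\mathrm{Sol}}$&exponential&fails&holds&holds\\
$BS(1,2)$&exponential&fails&fails&holds\\
hyperbolic surface group&exponential&fails&fails&fails\\
\bottomrule
\end{tabular}
\end{table}

\section{Local estimates and F\o lner cutoffs}\label{sec:local}

\subsection{Standard local facts}
The words $m$-subharmonic and $m$-superharmonic refer to weak inequalities in
$W^{1,m}_{\loc}\cap L^\infty_{\loc}$. Bounded Sobolev functions of compact
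support are admissible tests, by approximation. Fix $R_0\ge1$ with
$\Gamma B(o,R_0)=M$. For continuous $u$, put
\[
\uu(x,r)=\min_{\overline B(x,r)}u.
\]
By cocompactness, doubling and Poincar\'e inequalities hold uniformly on balls
of bounded radius. The following facts thus have constants independent of the
center; see \cite{Tr,HKM,Tol,Lie}.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Let $v\ge0$ be continuous and $m$-superharmonic in $B(y,4r)$,
with $r\le1$. The weak Harnack inequality gives
$\underline v(y,r/4)\le C\underline v(y,r)$, and also the strong minimum
principle. If $v$ has these properties in $B(x,R+1)$, a chain of balls gives
$\underline v(y,1/4)\le C_R\,\underline v(x,R)$ for $y\in B(x,R)$.
\item\label{F2} If $v\ge0$ and $-\Delta_mv\le\delta^{m-1}$ in $B(y,2r)$, with
$r\le1$, then $\sup_{B(y,r)}v\le C\bigl(\fint_{B(y,2r)}v+\delta\bigr)$.
\item\label{F3} If $|v|\le t$ and $|\Delta_mv|\le t^{m-1}$ in $B(y,2)$, then
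$\|v\|_{C^{1,\alpha}(B(y,1))}\le Ct$. On a smooth bounded domain, solutions
with bounded right-hand side and zero boundary values satisfy a
$C^{1,\alpha}$ estimate up to the boundary.
\item\label{F4} Suppose that, on each ball and for large $j$, the functions
$v_j$ are uniformly bounded and satisfy $-\Delta_mv_j\le\delta_j$, where
$\delta_j\to0$. Then a subsequence converges in $L^m_{\loc}$ and almost
everywhere to an $m$-subharmonic function.
\end{enumerate}
For \ref{F4}, Caccioppoli's inequality bounds $v_j$ in $W^{1,m}_{\loc}$. The
distributions $\Delta_mv_j$ are then locally bounded measures, so a
subsequence of the gradients converges almost everywhere \cite{BM}.

\subsection{Minima, concave powers, and the logarithmic test}
If $-\Delta_mv_i\ge f_i\in L^1_{\loc}$ for $i=1,2$, then
\begin{equation}\label{eq:min}
-\Delta_m\min\{v_1,v_2\}\ge f_1\one_{\{v_1<v_2\}}+f_2\one_{\{v_1\ge v_2\}}.
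\end{equation}
To see this, put $H=\min\{1,(v_2-v_1)_+/\eps\}$, test the two inequalities with
$\phi H$ and $\phi(1-H)$, and add. The term containing $\nabla H$ is nonpositive
by monotonicity of $\xi\mapsto|\xi|^{m-2}\xi$. Discard it and let $\eps\to0$.
Together with \ref{F4}, this shows that a locally bounded supremum of countably
many $m$-subharmonic functions is $m$-subharmonic.

Similarly, let $0\le v\in W^{1,m}_0(\OO)$ satisfy $-\Delta_mv=f\ge0$ in a
bounded domain $\OO$, with $f$ bounded. The test $\phi\min\{1,v/\eps\}$ shows
that the extension of $v$ by zero satisfies $-\Delta_mv\le f\one_\OO$ on $M$. We
always use this extension.

Now let $v$ be locally bounded away from zero, with
$-\Delta_mv\ge f\in L^1_{\loc}$. For $0<\vartheta<1$, the test
$(\vartheta v^{\vartheta-1})^{m-1}\phi$ shows that $u=v^\vartheta$ satisfies
\begin{equation}\label{eq:concave}
-\Delta_mu\ge(\vartheta v^{\vartheta-1})^{m-1}f
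+\frac{(m-1)(1-\vartheta)}{\vartheta}\,\frac{|\nabla u|^m}{u}.
\end{equation}
If $f\ge0$, the test $v^{1-m}\phi^m$ and Young's inequality give
\begin{equation}\label{eq:log}
\int_M\bigl(fv^{1-m}+|\nabla\log v|^m\bigr)\phi^m\le C\int_M|\nabla\phi|^m.
\end{equation}

Suppose that $\Gamma$ is amenable. For $R\ge R_0$ and $\eps>0$, there are a
nonempty finite set $F\subset\Gamma$ and a compactly supported Lipschitz
function $\phi\ge0$ such that
\begin{equation}\label{eq:folner}
\phi=1\ \text{on }E_F:=\bigcup_{\gamma\in F}B(\gamma o,R),\qquad
\int_M|\nabla\phi|^m\le\eps|F|.
\end{equation}
Indeed, take $\phi=(1-\dist(\cdot,E_F))_+$. Its gradient is carried by the
balls $B(\gamma o,R_0)$ with $\gamma\in FS\setminus F$, where $S$ is a finite
set depending only on $R$. It remains to choose a right F\o lner set $F$.

\section{The growth degree and amenability}\label{sec:growth}
In this section we prove Theorem~\ref{thm:growth}. For $0\le q<m$, put
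$\sigma_*=(mp+q)/(m-q)$. Then
\begin{equation}\label{eq:young}
u^{\sigma_*}+\frac{|\nabla u|^m}{u}
\ge u^{\sigma_*(1-q/m)}\Bigl(\frac{|\nabla u|^m}{u}\Bigr)^{q/m}
=u^p|\nabla u|^q.
\end{equation}
Fix an exhaustion of $M$ by smooth bounded domains $\OO_j$.

\subsection{Necessity of the integral tests}
By Proposition~\ref{prop:QSX}(a), only existence for $d(\Gamma)>D_i$ needs
proof. Choose a finite $d$ with $D_i<d\le d(\Gamma)$. Since $D_i\ge m$, we may
put $\sigma_0=d(m-1)/(d-m)>m-1$.

\paragraph{Step 1: a Lane--Emden solution.}
By \cite{CS}, a set of volume $s$ has perimeter at least $I(s)$, where
$I(s)=cs^{1-1/n}$ for $s\le1$ and $I(s)=cs^{1-1/d}$ for $s\ge1$. Write
$\|f\|=\max\{\|f\|_1,\|f\|_\infty\}$. Let $v\in W^{1,m}_0(\OO_j)$ solve
$-\Delta_mv=f\ge0$. Talenti's level-set argument \cite{Tal} bounds its
decreasing rearrangement by
\[
v^*(s)\le\int_s^\infty
\Bigl(\frac{\|f\|\min\{t,1\}}{I(t)^m}\Bigr)^{1/(m-1)}\dd t
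\le C\|f\|^{1/(m-1)}(1+s)^{-1/\sigma_0}.
\]
For $\sigma>\sigma_0$ it follows that
$\|v^\sigma\|\le C_\sigma\|f\|^{\sigma/(m-1)}$, uniformly in $j$.

Choose $\eps>0$ with $C_\sigma\eps^{\sigma/(m-1)}\le\eps/2$, and choose
$f_0\ge0$ with $\|f_0\|=\eps/2$. Starting from $v_0=0$, solve
$-\Delta_mv_{j+1}=v_j^\sigma+f_0$ in $W^{1,m}_0(\OO_{j+1})$. All the right-hand
sides have norm at most $\eps$, and $v_j$ increases by comparison. By
\ref{F3}, the limit is a positive nonconstant $C^1$ function with
\begin{equation}\label{eq:LE}
-\Delta_mv\ge v^\sigma,\qquad \sup_M(v+|\nabla v|)<\infty.
\end{equation}

\paragraph{Step 2: the gradient reaction.}
In $G_1$ we have $D_1=m\sigma_*/(\sigma_*-m+1)$, so $d>D_1$ means
$\sigma_*>\sigma_0$. Choose $\sigma\in(\sigma_0,\sigma_*)$ and
$\vartheta=(\sigma-m+1)/(\sigma_*-m+1)$. By \eqref{eq:concave} and
\eqref{eq:young}, the bounded function $u=v^\vartheta$ satisfies
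\[
-\Delta_mu\ge c\bigl(u^{\sigma_*}+|\nabla u|^m/u\bigr)\ge cu^p|\nabla u|^q.
\]
As $p+q>m-1$, a small multiple of $u$ solves \eqref{eq:main} for any given
$\lambda$.

In $G_2$ and $G_3$ there is a bounded positive nonconstant $u$ with
$-\Delta_mu\ge c|\nabla u|^q$. In $G_3$ this is the case $(0,q)\in G_1$ just
treated. In $G_2$, take $u=\sqrt{1+v}$ and use \eqref{eq:concave} with the
gradient bound in \eqref{eq:LE}. Since $q>m-1$, the function $1+tu$ solves
\eqref{eq:main} for any given $p$ and $\lambda$ when $t>0$ is small. This proves
part (a).

\subsection{The amenability alternative}
A solution for $(p,q)=(m-1,0)$ satisfies
$\lambda\int\phi^m\le C\int|\nabla\phi|^m$ by \eqref{eq:log}. If $\Gamma$ is
amenable, this contradicts \eqref{eq:folner}.

If $\Gamma$ is not amenable, then $M$ has positive Cheeger constant
\cite{Brooks}. The first Dirichlet eigenvalues of $-\Delta_m$ on $\OO_j$
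therefore decrease to some $\Lambda>0$. Normalize the positive eigenfunctions
at $o$. Harnack's inequality and \ref{F3} give a positive $C^1$ limit with
$-\Delta_mv=\Lambda v^{m-1}$. On $G_5$ we have $\sigma_*=m-1$. Thus
\eqref{eq:concave} and \eqref{eq:young} show that $\sqrt v$ is a nonconstant
solution for small $\lambda$.

For $G_4$ we use the following observation, which will be needed again:
\begin{equation}\label{eq:G4}
-\Delta_mu\ge c|\nabla u|^{m-1},\ \ u>0,\ \ p<0,\ \ \lambda L^p\le c
\quad\Longrightarrow\quad u+L\text{ solves \eqref{eq:main} with }q=m-1.
\end{equation}
This proves part (b).

\section{Dead cores on the homogeneous line}\label{sec:dead}
In this section and the next, fix $\lambda>0$ and $p,q>0$ with $p+q=m-1$.
Positive multiples and translates of solutions are solutions. By
\eqref{eq:min}, so is the minimum of two solutions.

\begin{lemma}[A gap in the decay]\label{lem:gap}
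For every $R\ge1$ there is $\delta>0$ such that any solution with
$\uu(x,R)\le(1+\delta)\uu(x,R+1)$ is constant on $B(x,R)$.
\end{lemma}

\begin{proof}
Normalize $\uu(x,R+1)=1$. Fix $y\in B(x,R)$, write $B_r=B(y,r)$, and put
\[
J(r)=\uu(y,r)-\uu(y,4r)\quad(0<r\le1/4),\qquad \kappa=1+\frac1p.
\]
Applying \ref{F1} to $u-1$ gives $J(1/4)\le C_R\delta$.

\emph{Step 1: a superlinear recurrence.}
Let $v=(\uu(y,r/4)-u)_+$. This function vanishes on $B_{r/4}$, and
$\sup_{B_r}v=J(r/4)$. By \ref{F1} for $u-\uu(y,4r)$, we have
$\sup_{B_{4r}}v\le CJ(r)$. Since $u\ge1$ on $B_{4r}$, \eqref{eq:min} gives
\[
\Delta_mv\ge\lambda|\nabla v|^q\quad\text{in }B_{4r}.
\]
Put $t=J(r)/r$ and $Y=J(r)/r^\kappa$, so that $t^p/r=Y^p$. Caccioppoli's
inequality, followed by an ordinary cutoff test, yields
\[
\fint_{B_{3r}}|\nabla v|^m\le Ct^m,\qquad
\fint_{B_{2r}}|\nabla v|^q\le\frac Cr\fint_{B_{3r}}|\nabla v|^{m-1}
\le\frac{Ct^{m-1}}r=Ct^qY^p.
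\]
Let $\alpha=1/q$ if $q\ge1$. If $q<1$, let $\alpha=(m-1)/(m-q)$, so that
$1=\alpha q+(1-\alpha)m$. In both cases H\"older's inequality gives
$\fint_{B_{2r}}|\nabla v|\le CtY^{p\alpha}$. Now use \ref{F2} and Poincar\'e's
inequality, recalling that $v=0$ on $B_{r/4}$:
\begin{equation}\label{eq:rec}
J(r/4)\le C\fint_{B_{2r}}v\le Cr\fint_{B_{2r}}|\nabla v|\le CJ(r)Y^{p\alpha}.
\end{equation}

\emph{Step 2: iteration.}
Put $r_j=4^{-j}$ and $Y_j=J(r_j)/r_j^\kappa$ for $j\ge1$. By \eqref{eq:rec},
$Y_{j+1}\le CY_j^{1+p\alpha}$. If $\delta$ is small, then $Y_j\le Y_1\le1$ for
every $j$. By continuity,
\[
u(y)-\uu(y,4r_j)=\sum_{i\ge j}J(r_i)\le Cr_j^\kappa.
\]
Hence $u(y)-u(y')\le C\dist(y,y')^\kappa$ whenever $y,y'\in B(x,R)$ and
$\dist(y,y')\le1$. We may exchange $y$ and $y'$. As $\kappa>1$, the
differential of $u$ vanishes on $B(x,R)$.
\end{proof}

\begin{corollary}[Descent and large dead cores]\label{cor:dead}
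Let $R\ge R_0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is $R'$ such that $\uu(x,R')\le e^{-2}\uu(x,R)$ for every solution
which is not constant on $B(x,R)$.
\item If $\Gamma$ is amenable, there is a finite $F\subset\Gamma$ such that
every solution is constant on $B(\gamma o,R)$ for some $\gamma\in F$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Let $x_1$ minimize $u$ on $\overline B(x,R+1)$. Lemma~\ref{lem:gap} gives
$u(x_1)<\uu(x,R)/(1+\delta)$. If $u$ were constant on $B(x_1,R)$, this minimum
would be attained inside $B(x,R+1)$, contrary to the strong minimum principle.
We can therefore repeat the argument at $x_1$. A fixed number of repetitions
gives the factor $e^{-2}$.

(b) Use \eqref{eq:folner} with radius $R+2$ in \eqref{eq:log}. The balls have
bounded overlap, so some $x=\gamma o$ with $\gamma\in F$ satisfies
$\int_{B(x,R+2)}|\nabla\log u|^m\le C_R\eps$. The function
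$v=(\log\uu(x,R)-\log u)_+$ is $m$-subharmonic and vanishes on $B(x,R)$.
Poincar\'e's inequality and \ref{F2} give $v\le C_R\eps^{1/m}$ on $B(x,R+1)$.
For small $\eps$, independent of $u$, Lemma~\ref{lem:gap} applies.
\end{proof}

\section{The Liouville theorem for polycyclic coverings}\label{sec:poly}

\subsection{Min-plus families on a group}
We retain only four properties of solutions. Below, $e$ is the identity and
$|\cdot|$ is a word length.

\begin{definition}
A \emph{descent family} on a finitely generated group $\Gamma$ is a set $\W$
of functions $\Gamma\to\R$ with these properties.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} It is closed under pointwise limits, finite minima, addition of
constants, and the translations $w\mapsto w(\gamma\,\cdot)$.
\item\label{W2} There is $L$ such that $|w(g)-w(e)|\le L|g|$ for all $w\in\W$
and $g\in\Gamma$.
\item\label{W3} For each $s\in\Gamma$ there is a finite $F\subset\Gamma$ such
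that $\min_Fw\le w(e)-2$ whenever $w\in\W$ and $w(s)\ne w(e)$.
\item\label{W4} For each finite $E\subset\Gamma$ there is a finite
$F\subset\Gamma$ such that every $w\in\W$ is constant on $\gamma E$ for some
$\gamma\in F$.
\end{enumerate}
\end{definition}

By \ref{W1} and \ref{W2}, the set $\{w\in\W:w(e)=0\}$ is compact. Moreover,
$\W$ contains the infimum of any nonempty subfamily whose values at $e$ are
bounded below.

\begin{lemma}[Eigenvectors]\label{lem:eigen}
Let $a\in\Gamma$. Let $\mathcal V\subset\W$ be nonempty and closed under limits,
minima, addition of constants, and $w\mapsto w(a\,\cdot)$. Put
$c_j=\sup_{w\in\mathcal V}(w(e)-w(a^j))$. Then $c=\lim c_j/j$ exists, and some
$w\in\mathcal V$ satisfies $w(a\,\cdot)=w-c$.
\end{lemma}

\begin{proof}
The sequence $c_j$ is subadditive and $|c_j|\le L|a|j$. Thus $c$ is finite and
$c_j\ge cj$. Put $g_0=\inf\{w\in\mathcal V:w(e)=0\}$ and
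$g_j=g_0(a^j\,\cdot)+cj$. These functions belong to $\mathcal V$, and
\[
g_{j+1}=g_j(a\,\cdot)+c,\qquad g_j(e)=cj-c_j\le0,\qquad g_j(e)=o(j).
\]
If $g_j(e)$ is bounded, take $w=\liminf_jg_j$. Otherwise, for $\eps>0$ put
$f_\eps=\inf_{j\ge0}(g_j+\eps j)\in\mathcal V$. Then
\[
f_\eps=\min\{g_0,\ f_\eps(a\,\cdot)+c+\eps\},
\]
and $f_\eps(e)\to-\infty$ as $\eps\to0$. Any limit point of $f_\eps-f_\eps(e)$
has the required property.
\end{proof}

\subsection{Induction on the Hirsch length}
\begin{proposition}\label{prop:family}
Every member of a descent family on a virtually polycyclic group is constant.
\end{proposition}

\begin{proof}
If $\Gamma$ is finite, apply \ref{W3} at a minimum point. If $\Gamma$ is
infinite, it has a normal subgroup $A\cong\Z^r$ with $r\ge1$, and $\Gamma/A$ has
smaller Hirsch length \cite{Rob}. The $A$-invariant members of $\W$ form a
descent family on $\Gamma/A$. By induction, they are constant.

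Assume that $\W$ is nonempty. Fix a basis $b_1,\dots,b_r$ of $A$, with word
length $|\cdot|_A$. The function $\Phi(a)=\sup_{w\in\W}(w(e)-w(a))$ is
subadditive on $A$.

\emph{Step 1: decay along $A$ is sublinear.}
Let $a\in A$, and apply Lemma~\ref{lem:eigen} to $a$ and $\W$. The resulting set
$\{w\in\W:w(a\,\cdot)=w-c\}$ satisfies the hypotheses of that lemma for $b_1$,
because $A$ is abelian. Continue with $b_2,\dots,b_r$. We obtain $w\in\W$ and a
homomorphism $\ell:A\to\R$ with
\[
w(b\,\cdot)=w-\ell(b)\quad(b\in A),\qquad \ell(a)=\lim_{j\to\infty}\Phi(a^j)/j.
\]
By \ref{W4}, there is $\gamma$ such that $w(\gamma b_i)=w(\gamma)$ for all $i$.
This says that $\ell(\gamma b_i\gamma^{-1})=0$. These conjugates generate $A$,
so $\ell=0$. Taking $a=b_i^{\pm1}$ and using subadditivity, we find that for
every $\eps>0$
\begin{equation}\label{eq:sublinear}
\Phi(a)\le\eps|a|_A+C_\eps\qquad(a\in A).
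\end{equation}

\emph{Step 2: low values recur in $A$.}
We claim that for each $g\in\Gamma$ there is a finite $F_g\subset A$ with
\begin{equation}\label{eq:return}
\min_{F_g}w\le w(g)+1\qquad(w\in\W).
\end{equation}
Otherwise, compactness gives $w\in\W$ with $w(g)=0$ and $w\ge1$ on $A$. The
function $\bar w=\inf_{a\in A}w(a\,\cdot)$ belongs to $\W$ and is
$A$-invariant. But $\bar w(e)\ge1$ and $\bar w(g)\le0$, contrary to the
induction hypothesis.

\emph{Step 3: a nonconstant member decays linearly along $A$.}
Let $S$ be a finite symmetric generating set of $\Gamma$ containing the $b_i$.
Call $\gamma$ \emph{active} for $w$ if $w(\gamma s)\ne w(\gamma)$ for some
$s\in S$. By \ref{W3} and \eqref{eq:return}, there is a finite $F\subset A$ such
that $\min_{\gamma F}w\le w(\gamma)-1$ at every active point.

Suppose that $w\in\W$ is not constant. After a translation, $a_0=e$ is active.
Given an active $a_k\in A$, join it by a geodesic of $A$ to a point of $a_kF$
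where $w\le w(a_k)-1$. Let $a_{k+1}$ be the first point of the geodesic with
this property. Its value differs from that of its predecessor, so $a_{k+1}$ is
active. Thus $|a_k|_A\le Ck$ and $\Phi(a_k)\ge w(e)-w(a_k)\ge k$. This
contradicts \eqref{eq:sublinear}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
For a solution $u$, put $w_u(\gamma)=\log\uu(\gamma o,R_0)$. Let $\W$ be the
pointwise closure of the set of all $w_u$. Since
$w_{\min\{u,v\}}=\min\{w_u,w_v\}$, it satisfies \ref{W1}. The other three
properties pass to pointwise limits, so we check them for $w_u$.

Property \ref{W2} follows from \ref{F1}. If $w_u(s)\ne w_u(e)$, then $u$ is not
constant on $B(o,R)$, where $R=R_0+\dist(o,so)+1$.
Corollary~\ref{cor:dead}(a) gives \ref{W3}, since finitely many balls
$B(\gamma o,R_0)$ cover $\overline B(o,R')$. As $\Gamma$ is amenable,
Corollary~\ref{cor:dead}(b) with large $R$ gives \ref{W4}.

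By Proposition~\ref{prop:family}, each $w_u$ is constant. Hence $u$ attains its
infimum over $M$, and the strong minimum principle shows that $u$ is constant.
\end{proof}

\section{Affine actions and global constructions}\label{sec:affine}
Let $K$ be a local field with absolute value $|\cdot|$; on $\R$ and $\mathbb C$
we use the usual one. Its Haar measure satisfies
$\mathrm d(a\xi)=|a|^\beta\,\mathrm d\xi$ for some $\beta>0$, and a ball of
radius $r$ has measure comparable to $r^\beta$. Throughout this section,
$\Gamma$ acts on $K$ by affine maps $\gamma\xi=a_\gamma\xi+b_\gamma$. We assume
that the action is \emph{nonelementary}: some $|a_\gamma|$ differs from $1$,
and there is no common fixed point in $K$. The action need not be faithful or
discrete.

\begin{proposition}\label{prop:affine}
For small $\lambda$, there is a nonconstant $C^1$ solution of \eqref{eq:main}
in each of these cases:
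\begin{enumerate}[label=\textup{(\alph*)}]
\item $K$ is nonarchimedean, $p+q=m-1$, and $0<q\le m-1$;
\item $K$ is arbitrary and $(p,q)=(0,m-1)$.
\end{enumerate}
\end{proposition}

\subsection{Height and depth}
Choose $0\le\rho\in C_c^\infty(M)$ with $\sum_\gamma\rho(\gamma^{-1}x)=1$. For
$\xi\in K$ define smooth functions on $M$ by
\[
z(x)=\sum_\gamma\rho(\gamma^{-1}x)\log|a_\gamma|,\qquad
N_\xi(x)=\sum_\gamma\rho(\gamma^{-1}x)\log\max\{|a_\gamma|,|\xi-b_\gamma|\}.
\]
We call $z$ the height and $\tau_\xi=N_\xi-z\ge0$ the depth. They satisfy
\begin{equation}\label{eq:equiv}
z(\gamma x)=z(x)+\log|a_\gamma|,\qquad
N_{\gamma\xi}(\gamma x)=N_\xi(x)+\log|a_\gamma|,\qquad
\tau_{\gamma\xi}(\gamma x)=\tau_\xi(x).
\end{equation}
On a fixed compact subset of $M$ the sums are finite. There we have
\begin{equation}\label{eq:asym}
N_\xi=\log(1+|\xi|)+O(1),\qquad
\|N_\xi-\log|\xi|\|_{C^1}=O(|\xi|^{-1})\quad(|\xi|\to\infty).
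\end{equation}
If $K$ is nonarchimedean, then $N_\xi=\log|\xi|$ on that set for large $|\xi|$.
By \eqref{eq:equiv} and cocompactness, we obtain the global bounds
\begin{equation}\label{eq:grad}
|\nabla z|\le C,\qquad |\nabla N_\xi|\le Ce^{-\tau_\xi},\qquad
N_\xi\le\max\{N_{\xi'},\log|\xi-\xi'|\}+C_0.
\end{equation}
For the last one, note that $N_\xi=\log(|a_\gamma|+|\xi-b_\gamma|)+O(1)$ on
$B(\gamma o,R_0)$. In the nonarchimedean case there is also $L_0$ such that
\begin{equation}\label{eq:flat}
\nabla N_\xi=0\quad\text{on }\{\tau_\xi>L_0\}.
\end{equation}
This exact flatness is what permits the dead cores required when $q<m-1$.

\subsection{An averaged Hardy inequality}
Let $\Gamma$ act on $X=K\times\R$ by
$\gamma(\xi,s)=(\gamma\xi,s+\log|a_\gamma|)$. The measure
$\mathrm d\nu=e^{-\beta s}\dd\xi\dd s$ is invariant. Write $\omega=(\xi,s)$. A
measurable function on $M\times X$ is called \emph{invariant} if
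$f(\gamma x,\gamma\omega)=f(x,\omega)$. Examples are
\[
\tau=\tau_\xi(x),\qquad \hat N=N_\xi(x)-s,\qquad \hat z=z(x)-s.
\]
Gradients are taken in $x$. Put $[f]=\int_X\int_M\rho f\dd\mu\dd\nu$. If
$f\ge0$ is invariant and $E\subset M$ is bounded, the partition of unity gives
\begin{equation}\label{eq:transport}
\int_X\int_Ef\dd\mu\dd\nu\le C_E[f].
\end{equation}

\begin{lemma}\label{lem:hardy}
Let $f$ be invariant, with $f(\cdot,\omega)\in W^{1,m}_{\loc}(M)$. Suppose that
its restriction to $E\times X$ is bounded and has bounded support for each
bounded $E\subset M$. Then
\[
[e^{-m\tau}|f|^m]\le C[|\nabla f|^m],
\]
with $C$ independent of $f$.
\end{lemma}

\begin{proof}
Put $\mathcal E=[|\nabla f|^m]^{1/m}$. Fix a ball $E\supset\supp\rho$ and let
$\bar f(\omega)=\fint_Ef(\cdot,\omega)$. By invariance, $\bar f(\gamma\omega)$
is the mean of $f(\cdot,\omega)$ over $\gamma^{-1}E$. Poincar\'e's inequality and
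\eqref{eq:transport} give
\begin{equation}\label{eq:diff}
[|f-\bar f|^m]\le C\mathcal E^m,\qquad
\|\bar f\circ\gamma-\bar f\|_{L^m(\nu)}\le C_\gamma\mathcal E.
\end{equation}

Since the action is nonelementary, it contains two conjugate contractions
$\gamma_1,\gamma_2$ with distinct fixed points $\xi_1,\xi_2$. Let
$B=\{|\xi-\xi_1|\le2|\xi_1-\xi_2|\}$ and $U=B\times\R$. After passing to powers,
$\gamma_1U$ and $\gamma_2U$ are disjoint subsets of $U$. For one of the two
indices,
\[
\|\bar f\circ\gamma_i\|_{L^m(U)}=\|\bar f\|_{L^m(\gamma_iU)}
\le2^{-1/m}\|\bar f\|_{L^m(U)}.
\]
The norms are finite, so \eqref{eq:diff} yields
$\|\bar f\|_{L^m(U)}\le C\mathcal E$.

The sets $U_j=\gamma_1^{-j}U$ increase to $X$. By \eqref{eq:diff},
$\|\bar f\|_{L^m(U_{j+1})}\le\|\bar f\|_{L^m(U_j)}+C\mathcal E$. Hence
$\|\bar f\|_{L^m(U_j)}\le C(1+j)\mathcal E$. For $x\in E$ and
$\omega\notin U_j$, \eqref{eq:asym} gives $e^{-\tau}\le C|a_{\gamma_1}|^j$.
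Summing over $U$ and the sets $U_{j+1}\setminus U_j$ proves the lemma.
\end{proof}

\subsection{Absence of subharmonic minorants}
\begin{lemma}\label{lem:minorant}
There is $\theta\in(0,1)$ with the following property. If $\xi_0\in K$ and $h$
is $m$-subharmonic on $M$ with $0\le h\le e^{-\theta N_{\xi_0}}$, then $h=0$
almost everywhere.
\end{lemma}

\begin{proof}
\emph{Step 1: symmetrization.}
For large $k$, put
\[
X_k=\{|\xi-\xi_0|\le e^{-k-C_0-2},\ |s|\le1\},\qquad
H(x,\omega)=\sup_{\gamma\in\Gamma}\one_{X_k}(\gamma\omega)\,h(\gamma x).
\]
Then $\nu(X_k)\ge ce^{-\beta k}$ and $H$ is invariant. Since
$h\le e^{-\theta z}$, we have $H\le Ce^{-\theta\hat z}$. Thus $H(\cdot,\omega)$
is locally bounded and $m$-subharmonic.

If $\omega\in X_k$ and $\hat N\ge-k$, the last bound in \eqref{eq:grad} gives
$N_\xi\le N_{\xi_0}+C_0$. By invariance, with $C_1=e^{C_0+1}$,
\begin{equation}\label{eq:Hbound}
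H\le C_1e^{-\theta\hat N}\quad\text{on }\{\hat N\ge-k\}.
\end{equation}
The function $f=(H-C_1e^{-\theta k})_+$ is invariant, is $m$-subharmonic in $x$,
and vanishes on $\{\hat N\ge k\}$.

\emph{Step 2: a weighted energy estimate.}
Let $\chi(t)=\min\{1,t_+\}$ and, for $T\ge1$, set
\[
\eta=e^{2\theta\hat N}\chi(\hat N+k)\,\chi(2+\hat z/T).
\]
The product $\eta f$ is supported in $\{|\hat N|\le k,\ \hat z\ge-2T\}$. For $x$
in a bounded set, this confines $\omega$ to a bounded set. Caccioppoli's
inequality then shows that all the integrals below are finite.

Test the inequality for $f$ with $\rho\eta^mf$ and integrate over $X$. The term
containing $\nabla\rho$ equals $\int_M\langle Z,\nabla\rho\rangle$, where
$Z=\int_Xf\eta^m|\nabla f|^{m-2}\nabla f\dd\nu$. This term vanishes, because $Z$
is $\Gamma$-invariant and the translates of $\rho$ sum to one. H\"older's
inequality now gives $[\eta^m|\nabla f|^m]\le m^m[f^m|\nabla\eta|^m]$. By
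Lemma~\ref{lem:hardy},
\begin{equation}\label{eq:agmon}
[e^{-m\tau}\eta^mf^m]\le C[f^m|\nabla\eta|^m].
\end{equation}

\emph{Step 3: the three cutoff terms.}
By \eqref{eq:grad},
\[
|\nabla\eta|\le C\theta e^{-\tau}\eta
+Ce^{2\theta\hat N-\tau}\one_{P}
+CT^{-1}e^{2\theta\hat N}\one_{Q},
\]
where $P=\{-k\le\hat N\le1-k\}$ and $Q=\{\hat N\ge-k,\ -2T\le\hat z\le-T\}$. The
constants here and in \eqref{eq:agmon} do not depend on $\theta,h,\xi_0,k,T$. We
fix $\theta$ so small that the first term can be absorbed on the left of
\eqref{eq:agmon}.

For $x\in\supp\rho$ and fixed $s$, \eqref{eq:asym} shows that
$\{\xi:\hat N\le t\}$ has $e^{-\beta s}\dd\xi$-measure at most $Ce^{\beta t}$.
For such $x$ we also have $0\le\tau=s-k+O(1)$ on $P$. Therefore
$[e^{-m\tau}\one_P]\le Ce^{-\beta k}$. Moreover,
$fe^{2\theta\hat N}\le Ce^{-\theta k}$ on $P$, by \eqref{eq:Hbound}. On
$Q\cap\{f>0\}$ we have $|\hat N|\le k$, and $s$ ranges over an interval of length
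at most $CT$. Altogether,
\[
[e^{-m\tau}\eta^mf^m]\le Ce^{-(\beta+m\theta)k}+C_kT^{1-m}.
\]

\emph{Step 4: conclusion.}
Fix a bounded $E\subset M$. On $E\times X_k$ we have $H\ge h$, and
$e^{-\tau}\eta\ge c_E>0$ for all large $k$ and $T$. Use \eqref{eq:transport},
let $T\to\infty$, and divide by $\nu(X_k)$. This gives
\[
\int_E(h-C_1e^{-\theta k})_+^m\le C_Ee^{-m\theta k}.
\]
Letting $k\to\infty$ proves the lemma.
\end{proof}

From now on, $\theta$ is fixed and $\psi=e^{-\theta N_0}$. The function
$\log\psi$ is Lipschitz on $M$, and $\inf_M\psi=0$ because $N_0\ge z$.

\begin{lemma}[No contact at bounded depth]\label{lem:contact}
For every $L$ there is $\delta>0$ with the following property. If
$h\in C(M)\cap W^{1,m}_{\loc}(M)$ satisfies $0\le h\le2\psi$ and
$-\Delta_mh\le\delta\psi^{m-1}$, then $h<\psi$ on $\{\tau_0\le L\}$.
\end{lemma}

\begin{proof}
Otherwise there are $\delta_j\to0$, functions $h_j$, and points $x_j$ with
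$\tau_0(x_j)\le L$ and $h_j(x_j)\ge\psi(x_j)$. Write
\begin{equation}\label{eq:recenter}
x_j=\gamma_jy_j,\qquad y_j\in B(o,R_0),\qquad \xi_j=\gamma_j^{-1}0.
\end{equation}
Since $\tau_{\xi_j}(y_j)\le L$, the sequence $\xi_j$ is bounded, and we may
assume $\xi_j\to\xi_0$. The functions
$\tilde h_j=|a_{\gamma_j}|^\theta h_j\circ\gamma_j$ satisfy
\[
0\le\tilde h_j\le2e^{-\theta N_{\xi_j}},\qquad
-\Delta_m\tilde h_j\le\delta_je^{-(m-1)\theta N_{\xi_j}},\qquad
\tilde h_j(y_j)\ge c>0.
\]
By \ref{F4} and Lemma~\ref{lem:minorant}, a subsequence tends to zero in
$L^m_{\loc}$. Then \ref{F2} gives $\tilde h_j(y_j)\to0$, a contradiction.
\end{proof}

\subsection{Solutions with dead cores}
We prove Proposition~\ref{prop:affine}(a). Let $\delta$ be given by
Lemma~\ref{lem:contact} for the constant $L_0$ in \eqref{eq:flat}. On a smooth
bounded domain $\OO$, minimize the convex functional
\[
\int_\OO\Bigl(\frac1m|\nabla u|^m+\delta\psi^{m-1}(\psi-u)_+\Bigr),
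\qquad u\in W^{1,m}_0(\OO).
\]
The minimizer satisfies
\begin{equation}\label{eq:EL}
-\Delta_mu=\delta\psi^{m-1}\zeta\ \text{ in }\OO,\qquad
\one_{\{u<\psi\}}\le\zeta\le\one_{\{u\le\psi\}}.
\end{equation}
In particular, $u\ge0$ and $u\in C^1(\overline\OO)$.

Suppose that $t=\max_Mu/\psi>1$. The contact set $\{u=t\psi\}$ is compact and
nonempty. Lemma~\ref{lem:contact}, applied to $u/t$, places it in
$\{\tau_0>L_0\}$, where $\psi$ is locally constant. Near each contact point, $u$
is therefore $m$-harmonic with a local maximum, and so is constant. The contact
set is thus open. This is impossible, since $M$ is connected and noncompact.

Hence $u\le\psi$. By Lemma~\ref{lem:contact} and \eqref{eq:flat}, every point
with $u=\psi$ is a local maximum of $u$. It follows from \eqref{eq:EL} that
\begin{equation}\label{eq:core}
-\Delta_mu\ge\delta\psi^{m-1}\one_{\{\nabla u\ne0\}}\quad\text{in }\OO.
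\end{equation}

Let $\OO$ exhaust $M$. By \ref{F3}, a subsequence converges in $C^1_{\loc}$ to a
function $u$ with $0\le u\le\psi$ and $|\nabla u|\le C\psi$. By Fatou's lemma,
$u$ satisfies \eqref{eq:core} on $M$. The limit is not zero: otherwise
$\zeta=1$ eventually on each compact set, and \eqref{eq:EL} would give
$0=\delta\psi^{m-1}$. Thus $u>0$ by the strong minimum principle, and $u$ is not
constant since $\inf\psi=0$. Finally, $p\ge0$ and $q>0$ give
\[
u^p|\nabla u|^q\le C\psi^{m-1}\one_{\{\nabla u\ne0\}}.
\]
So $u$ solves \eqref{eq:main} with $\lambda=\delta/C$.

\subsection{The endpoint \texorpdfstring{$q=m-1$}{q=m-1}}
We prove Proposition~\ref{prop:affine}(b). By Section~\ref{sec:growth}, we may
assume that $\Gamma$ is amenable. Fix a nonzero $f_0\in C_c(M)$ with
$0\le f_0\le\psi^{m-1}$. For a smooth bounded domain $\OO$ and $\eps>0$, consider
\begin{equation}\label{eq:approx}
-\Delta_mu=\eps\bigl(\min\{|\nabla u|,\psi\}^{m-1}+f_0\bigr),
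\qquad u\in W^{1,m}_0(\OO).
\end{equation}
The right-hand side is bounded independently of $u$. By \ref{F3}, Schauder's
theorem in $C^1(\overline\OO)$ gives a nonnegative solution. Put
\[
\Psi=\psi\,(2-e^{-\tau_0/2}),\qquad\text{so that}\quad\psi\le\Psi\le2\psi.
\]
We claim that $u\le\Psi$ for all sufficiently small $\eps$, uniformly in $\OO$.

\paragraph{Step 1: contact can occur only at great depth.}
If the claim fails, there are $\eps_j\to0$ and solutions $u_j$ of
\eqref{eq:approx} with $t_j=\max u_j/\Psi>1$. Then $h_j=u_j/t_j\le\Psi$, with
equality at some $x_j$. Also,
\[
-\Delta_mh_j\le2\eps_j\psi^{m-1}\ \text{ on }M,\qquad
-\Delta_mh_j\le\eps_j|\nabla h_j|^{m-1}\ \text{ on }M\setminus\supp f_0.
\]
Lemma~\ref{lem:contact} gives $\tau_0(x_j)\to\infty$. In the notation
\eqref{eq:recenter}, $|\xi_j|\to\infty$, and $x_j$ leaves every compact set.

\paragraph{Step 2: rescaling at the contact points.}
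Put $\Lambda_j=|a_{\gamma_j}\xi_j|^\theta$. By \eqref{eq:equiv} and
\eqref{eq:asym}, locally uniformly on $M$,
\[
\Lambda_j\Psi\circ\gamma_j=2-|\xi_j|^{-1/2}e^{z/2}+O(|\xi_j|^{-1}).
\]
Define $v_j=|\xi_j|^{1/2}(2-\Lambda_jh_j\circ\gamma_j)$. On each fixed ball and
for large $j$,
\[
v_j\ge e^{z/2}-o(1),\qquad v_j(y_j)\le C,\qquad
-\Delta_mv_j\ge-\eps_j|\nabla v_j|^{m-1}.
\]
By \eqref{eq:concave} and Young's inequality, $S_j=\sqrt{v_j}$ satisfies
\[
-\Delta_mS_j\ge(m-1)\frac{|\nabla S_j|^m}{S_j}-\eps_j|\nabla S_j|^{m-1}
\ge-C\eps_j^mS_j^{m-1}.
\]
Thus $-\Delta_m(T-S_j)_+\le C\eps_j^mT^{m-1}$ for every $T>0$, by
\eqref{eq:min}. Apply \ref{F4} and a diagonal argument. A subsequence of $S_j$
converges almost everywhere to a function $S$ with $e^{z/4}\le S\le\infty$, and
every $\min\{S,T\}$ is $m$-superharmonic. For a large fixed $T$ we have
$(T-S_j)_+(y_j)\ge1$. By \ref{F2}, $S$ is therefore finite on a set of positive
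measure.

\paragraph{Step 3: a contradiction with amenability.}
Put $W=\inf_\gamma|a_\gamma|^{-1/4}S\circ\gamma$. Then
\begin{equation}\label{eq:W}
e^{z/4}\le W\le S,\qquad W\circ\gamma=|a_\gamma|^{1/4}W,
\end{equation}
and every $W_T=\min\{W,T\}$ is $m$-superharmonic. As $T\to\infty$, the functions
$|\nabla\log W_T|^m$ increase to a $\Gamma$-invariant function $G$. By
\eqref{eq:log} and monotone convergence,
$\int G\phi^m\le C\int|\nabla\phi|^m$. The cutoffs \eqref{eq:folner} then give
$\int_{M/\Gamma}G=0$. Every $W_T$ is thus constant, and so $W$ is a finite
positive constant. This contradicts \eqref{eq:W}, since some
$|a_\gamma|\ne1$. The claim follows.

\paragraph{Step 4: passage to the whole manifold.}
Fix a small $\eps$ and let $\OO$ exhaust $M$. By \ref{F3}, a subsequence
converges in $C^1_{\loc}$ to a function satisfying the equation in
\eqref{eq:approx} on $M$, with $0\le u\le2\psi$ and $|\nabla u|\le C\psi$. It is
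positive and nonconstant because $f_0\ne0$. The gradient bound gives
$\min\{|\nabla u|,\psi\}\ge c|\nabla u|$. Hence
$-\Delta_mu\ge\eps c^{m-1}|\nabla u|^{m-1}$, which proves
Proposition~\ref{prop:affine}.

\section{Completion of the classification}\label{sec:final}

\subsection{From solvable quotients to local fields}
We use three algebraic facts. The affine group of a field $\Bbbk$ is the group
of maps $\xi\mapsto a\xi+b$, and $a$ is called the multiplier.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} Let $G$ be finitely generated and virtually solvable, but not
virtually nilpotent. Then a subgroup of finite index has a homomorphism to the
affine group of a field whose image is not virtually nilpotent
\cite{Groves}; see \cite[Theorem~1.2]{BC}.
\item\label{A2} A finitely generated metabelian group which is not polycyclic
has a nonpolycyclic image in the affine group of a field. Some multiplier of
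this image is not integral over $\Z$ \cite[Section~4.2 and Lemma~3.1]{Br}.
\item\label{A3} If $\Bbbk$ is a finitely generated field and
$a\in\Bbbk^\times$ has infinite order, then $\Bbbk$ embeds in a local field in
which $|a|\ne1$ \cite[Lemma~4.1]{Tits}. If $a$ is not integral over $\Z$, the
local field can be chosen nonarchimedean \cite[Lemma~2.2]{Br}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
We may replace $\Gamma$ by a subgroup of finite index, since this does not
change $M$. In case (a), \ref{A1} gives an affine image which is not virtually
nilpotent. Some multiplier has infinite order, for otherwise the translations
would have finite index. In case (b), use the image given by \ref{A2}.

In both cases the field may be taken finitely generated. The image is not
abelian, so it has no fixed point in any extension field. By \ref{A3}, we obtain
a nonelementary action on a local field, nonarchimedean in case (b).
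Proposition~\ref{prop:affine} and \eqref{eq:G4} give the solutions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is Theorem~\ref{thm:growth}(a). Part (v) follows from
Proposition~\ref{prop:QSX}(c), since $\log V(R)=O(R)$ and $m-q>1$ in $G_6$.

By the Tits alternative \cite{Tits}, $\Gamma$ either is virtually solvable or
contains a nonabelian free group. In the second case,
Theorem~\ref{thm:growth}(b) shows that the Liouville property fails in (ii),
(iii), and (iv), as asserted.

Suppose that $\Gamma$ is virtually solvable, hence amenable. Part (iv) follows
from Theorem~\ref{thm:growth}(b). Part (ii) follows from
Proposition~\ref{prop:QSX}(b) and Theorem~\ref{thm:exist}(a). The sufficiency in
(iii) is Theorem~\ref{thm:poly}.

For the necessity in (iii), the Lie--Kolchin--Mal'cev theorem \cite{Rob} gives a
subgroup $\Gamma_1$ of finite index whose commutator subgroup $\Gamma_1'$ is
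nilpotent. If $\LL(p,q)$ holds, then $\Gamma_1/\Gamma_1''$ is polycyclic by
Theorem~\ref{thm:exist}(b). Thus $\Gamma_1'/\Gamma_1''$ is finitely generated. A
nilpotent group with finitely generated abelianization is polycyclic. Therefore
$\Gamma_1'$ and $\Gamma_1$ are polycyclic.

The last assertion of the theorem follows from the constructions in
Sections~\ref{sec:growth} and \ref{sec:affine}, together with \eqref{eq:G4}.
\end{proof}

\subsection{Scope and unresolved cases}
Linearity was used only to ensure that $\Gamma$ is nonamenable or virtually has
a nilpotent commutator subgroup. Theorem~\ref{thm:main} holds for every group
with this alternative. This includes all metabelian groups and all hyperbolic
groups. Some hypothesis is needed in (ii)--(iv): a group of intermediate growth
is not virtually solvable, but its coverings have the Liouville property
throughout $G_4\cup G_5$ by Proposition~\ref{prop:QSX}(b).

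Two cases are not settled here. For general amenable groups of exponential
growth, Theorems~\ref{thm:poly} and \ref{thm:exist} do not give a full
characterization in the ranges (ii) and (iii). The singular range $q<0$ is not
treated, because existence there requires control of the gradient from below,
which our constructions do not provide.

\end{document}
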